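\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newcommand{\chib}{\overline{\chi}}
\newcommand{\Qb}{\overline{Q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dist}{dist}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\begin{document}

\title{On the Equivalence of an Operator\\ and its Smooth Feshbach-Schur Map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the isospectrality theorem for the smooth Feshbach map
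$F_\chi(H,T)$ to operators $T$ that need neither commute with $\chi$ nor be
invertible. For invertible $T$ we prove that $F_\chi(H,T)$ and $H$ differ
only by invertible factors on the left and on the right. Conversely, any two
bounded operators related in this way are connected by finitely many smooth
Feshbach maps.
\end{abstract}

\section{Introduction}

Spectral problems in quantum theory are often solved by eliminating degrees
of freedom. If $P$ and $\bar P=1-P$ are projections in a Hilbert space $\HH$
and $\bar PH\bar P$ is invertible on $\bar P\HH$, the elimination leads from
the operator $H$ to the Schur complement
\begin{equation}\label{eq:schur}
  PHP-PH\bar P(\bar PH\bar P)^{-1}\bar PHP .
\end{equation}
The spectral properties of \eqref{eq:schur} have a single source: multiplying
$H$ on both sides by invertible triangular operators produces the direct sum
of \eqref{eq:schur} and an invertible operator.

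For their renormalization analysis of non-relativistic QED, Bach, Chen,
Fr\"ohlich and Sigal \cite{BCFS} replaced the projections by operators $\chi$,
$\chib$ with $\chi^2+\chib^2=1$. The resulting \emph{smooth Feshbach map}
$F=F_\chi(H,T)$ depends on an auxiliary operator $T$. The standard form of
the isospectrality theorem is due to Griesemer and Hasler
\cite[Theorem~1]{GH}. It allows for non-selfadjoint $\chi$ and $\chib$, and
it states that $H$ and $F$ are simultaneously invertible and that $\chi$ maps
$\Ker H$ bijectively onto $\Ker F$. It requires that $T$ commute with $\chi$
and $\chib$, that $T$ be invertible on $\Ran\chib$, and that a certain
off-diagonal term be bounded. These three hypotheses are retained in recent
work such as \cite{HL,BBG}. Bach, Ballesteros and Geisler \cite{BBG} showed,
for positive $\chi$ and $\chib$, that the theorem can be derived from
\eqref{eq:schur} on a larger Hilbert space, and that the restriction of $F$
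to $\overline{\Ran\chi}$ depends on $T$ only in the overlap of $\chi$ and
$\chib$.

This paper improves the Feshbach theorem in two directions.
Theorem~\ref{thm:iso} removes all three hypotheses. What remains is
invariance of the relevant subspaces and the existence of the one inverse
that occurs in the definition of $F$. The kernel and cokernel of $F$ are
then those of $H$ plus those of $T$ in the overlap. Theorem~\ref{thm:equiv},
our main result, strengthens the conclusion. If $T$ is invertible in the
sense of \cite{GH}, or in a weaker sense given below, then
\begin{equation}\label{eq:intro}
   F=B^{-1}HA
\end{equation}
with automorphisms $A$ of the domain of $H$ and $B$ of $\HH$. No enlargement
of the space is needed. In the usual situations $A$ and $B$ are explicit, and
under a positivity assumption $H=BFB^*$. Theorem~\ref{thm:converse} shows
that, for bounded operators, a property is preserved by all smooth Feshbach
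maps if and only if it is preserved by \eqref{eq:intro}. We also show by
examples that $A$ cannot always be taken to be an automorphism of $\HH$, and
that \eqref{eq:intro} is false in Banach spaces.

Several of our tools have a history. The passage to an ordinary Schur
complement on a larger space follows the idea of \cite{BBG}. The block
identity in Lemma~\ref{lm:basic}(iii) contains the identities of
\cite[Lemma~2]{GH}; it is a matricial coupling in the sense of \cite{BGK}, or
a Grushin problem \cite{SZ}. Matricially coupled operators become equivalent
after identity operators are added as direct summands \cite{BGK}. Timotin
\cite{Tim} proved that these summands can be cancelled for non-compact
operators on Hilbert spaces of equal dimension, but not in general for
compact ones. Thus for non-compact $H$ and $F$ the existence of some $A$ and
$B$ in \eqref{eq:intro} could also be deduced from Lemma~\ref{lm:basic} and
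\cite{Tim}. We show that the obstruction in the compact case vanishes for
Feshbach maps, and we obtain $A$ and $B$ as corrections of the intertwining
operators of \cite{BCFS,GH}. For this we use spectral projections as in
Takahashi's work on invertible completions \cite{Tak}. The formula $H=BFB^*$
is modelled on Witt's cancellation theorem for quadratic forms.

\section{The Smooth Feshbach Map for Weak Pairs}

Throughout, $\HH$ is a separable complex Hilbert space, and
$\chi,\chib\in\LL(\HH)$ satisfy $\chi\chib=\chib\chi$ and $\chi^2+\chib^2=1$.
We fix a subspace $K\subset\HH$ which is the range of a bounded operator on
$\HH$ and satisfies
$$
   \Ran\chib\subset K,\qquad \chi K\subset K .
$$
Examples are $\Ran\chib$, its closure, and $\HH$. Let $H$ and $T$ be closed
operators in $\HH$ with a common dense domain $D$. For a subspace
$V\subset\HH$ we write $D_V:=D\cap V$, and $T_V$ for the restriction of $T$
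to $D_V$. We call $(H,T)$ a \textbf{weak Feshbach pair} if
\begin{itemize}
\item[(A)] $\chi D\subset D$, $\chib D\subset D$, and $TD_K\subset K$,
\item[(B)] $H_{\chib}:=\chib H\chib+\chi T\chi$ is a bijection from $D_K$
onto $K$.
\end{itemize}
For such a pair we introduce
\begin{align*}
  H_\chi&:=\chi H\chi+\chib T\chib:\ D\to\HH,\\
  W_+&:=\chi H\chib-\chib T\chi:\ D_K\to\HH,\\
  W_-&:=\chib H\chi-\chi T\chib:\ D\to K,
\end{align*}
and we define the \emph{Feshbach map} on $D$ by
\begin{equation}\label{eq:F}
   F=F_\chi(H,T):=H_\chi-W_+H_{\chib}^{-1}W_- .
\end{equation}
We also need the operators
\begin{align*}
  Q&:=\chi-\chib H_{\chib}^{-1}W_-:\ D\to D, &
  Q^\#&:=\chi-W_+H_{\chib}^{-1}\chib:\ \HH\to\HH,\\
  \Qb&:=\chib+\chi H_{\chib}^{-1}W_-:\ D\to D_K, &
  \Qb^\#&:=\chib+W_+H_{\chib}^{-1}\chi:\ K\to\HH,
\end{align*}
and $R:=\chib H_{\chib}^{-1}\chib:\HH\to D$. Whenever $T_K:D_K\to K$ is
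bijective we set $S:=\chib T_K^{-1}\chib:\HH\to D$.

\medskip
\noindent\textbf{Remark.} We give $D$ the graph norm of $H$, which is
equivalent to that of $T$. Being an operator range, $K$ has a Hilbert space
norm for which its inclusion in $\HH$ is continuous. We norm $D_K$ by
$\|\cdot\|_D^2+\|\cdot\|_K^2$. By the closed graph theorem, a linear map
between two of the Hilbert spaces $\HH$, $D$, $K$, $D_K$ is bounded as soon
as it is continuous as a map into $\HH$. Together with the open mapping
theorem this shows that all the operators above are bounded between the
indicated spaces.
\medskip

Let us compare this with \cite{GH}. With $W=H-T$, a \emph{Feshbach pair} in
the sense of that paper satisfies
\begin{itemize}
\item[(a)] $\chi T\subset T\chi$ and $\chib T\subset T\chib$,
\item[(b)] both $T$ and $T+\chib W\chib$ map $D\cap\Ran\chib$ bijectively
onto $\Ran\chib$, and the inverses are bounded in the norm of $\HH$,
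\item[(c)] $RW\chi$ is bounded in the norm of $\HH$.
\end{itemize}
First, (a) gives $H_\chi=T+\chi W\chi$, $H_{\chib}=T+\chib W\chib$,
$W_+=\chi W\chib$ and $W_-=\chib W\chi$. So a Feshbach pair is a weak
Feshbach pair with $K=\Ran\chib$, and $F$, $Q$, $Q^\#$ are the operators of
\cite{BCFS,GH}. Without (a) one may, for instance, localize a Schr\"odinger
operator in position space, where no $T$ satisfying (a) exists
(Lemma~\ref{lm:schr}). Second, we do not assume that $T$ is invertible on any
subspace. Third, we do not assume (c), and $F$ need not be closed. For an
example take an unbounded closed operator $C$, $H(x,y)=(0,Cx+y)$,
$T=C\oplus1$, $\chi=1\oplus 0$, $\chib=0\oplus1$ and $K=\Ran\chib$. Then $F$
is the restriction of $0\oplus 1$ to $D$.

\begin{theorem}\label{thm:iso}
Let $(H,T)$ be a weak Feshbach pair, let $V$ be a subspace of $\HH$
containing $\Ran\chi$, and let
$$
   N:=\{k\in K:\ \chib k\in V\}.
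$$
Assume that $TD_N\subset N$. Then $F$ restricts to a map $F_V:D_V\to V$, and:
\begin{enumerate}
\item[(i)] $F_V$ is bijective if and only if both $H:D\to\HH$ and
$T_N:D_N\to N$ are bijective. In this case
$$
   H^{-1}=QF_V^{-1}Q^\#+R,\qquad
   F_V^{-1}=\chi H^{-1}\chi+\chib T_N^{-1}\chib .
$$
\item[(ii)] The map $x\mapsto(Qx,\Qb x)$ is a bijection
$$
   \Ker F_V\to\Ker H\oplus\Ker T_N
$$
with inverse $(\varphi,n)\mapsto\chi\varphi+\chib n$.
\item[(iii)] The map $f\mapsto(\chi f,\chib f)$ induces a bijection
$$
   V/\Ran F_V\to(\HH/\Ran H)\oplus(N/\Ran T_N).
$$
\end{enumerate}
\end{theorem}

\noindent\textbf{Remarks.}
\begin{enumerate}
\item The choice $V=\HH$, $N=K$ is always allowed. If $\chib V\subset V$,
then $N=V\cap K$, because $k=\chi^2k+\chib(\chib k)$. In the setting of
\cite{BBG}, $N$ is therefore the overlap space.
\item The proof is algebraic. It uses neither the density of $D$ nor the
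Hilbert space structure.
\item Theorem~1 of \cite{GH} concerns Feshbach pairs and subspaces
$V\supset\Ran\chi$ with $TD_V\subset V$ and $SV\subset V$. In that case
$TD_N\subset N$ by (a), and $T_N$ is bijective since
$\chib T_K^{-1}n=\chi^2\chib T_K^{-1}n+S\chib n\in V$ for $n\in N$. The
inverses in (i) are then bounded in the norm of $\HH$, because $H$ is closed
and $S$ is bounded. Hence that theorem is a special case of (i) and (ii).
\end{enumerate}

The operators $Q$ and $\chi$ satisfy $HQ=\chi F$, but they are usually far
from invertible. For $Y\in\LL(\HH,D)$ let
$$
   Q_Y:=Q+YF\in\LL(D),\qquad \chi_Y:=\chi+HY\in\LL(\HH).
$$
Then $Q_Y=Q$ on $\Ker F$, and still
\begin{equation}\label{eq:inter}
   HQ_Y=\chi_YF .
\end{equation}
We call $Y$ \emph{admissible} if $Q_Y$ and $\chi_Y$ are both bijective.

\begin{theorem}\label{thm:equiv}
Let $(H,T)$ be a weak Feshbach pair.
\begin{enumerate}
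\item[(i)] An admissible $Y$ exists if and only if $T_K:D_K\to K$ is
bijective. In particular one exists for every Feshbach pair. For admissible
$Y$,
$$
   F_\chi(H,T)=\chi_Y^{-1}HQ_Y .
$$
\item[(ii)] Let $T_K$ be bijective. If $\eps\in\C$ is such that $\chi+\eps$
is bijective on $D$ and $|\eps|\,\|Q\|_{\LL(D)}<1$, then
$Y=(\chi+\eps)^{-1}S$ is admissible and
\begin{equation}\label{eq:explicit}
   Q_Y=(\chi+\eps)^{-1}(1+\eps Q).
\end{equation}
For a Feshbach pair with $\sigma(\chi)\subset\R$ this applies to all small
non-real $\eps$, and $Q_Y$ then extends to an automorphism of $\HH$.
\item[(iii)] Let $T_K$ be bijective. Suppose that $H,T,\chi,\chib$ are
self-adjoint, that {\rm(a)} holds, that $K$ is closed and
$\Ran\chi\subset D$, and that $\chi$, $T_K$ and $H_{\chib}$ are non-negative.
Then
$$
   Y=\chib\,\big(T_K^{1/2}\chi+H_{\chib}^{1/2}\big)^{-1}T_K^{-1/2}\,\chib
$$
is admissible, $\chi_Y^*D=D$, and
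$$
   H=\chi_Y\,F_\chi(H,T)\,\chi_Y^* .
$$
\end{enumerate}
\end{theorem}

\noindent\textbf{Remarks.}
\begin{enumerate}
\item The theorem concerns $F$ on all of $D$. No smallness of $W$ is assumed.
\item For small $W$ the factors may be taken close to the identity. Given a
Feshbach pair with $\chi\geq0$, the choice $Y=(1+\chi)^{-1}S$ yields
$$
   Q_Y=1-(1+\chi)^{-1}RW\chi,\qquad \chi_Y=1+WS(1+\chi)^{-1},
$$
by $\chi Q+SF=1$ and $TS=1-\chi^2$. By Lemma~\ref{lm:Y} below, this $Y$ is
admissible if $\|WS\|<1$.
\item For small $z\in\C$, $(H-z,T-z)$ is again a weak Feshbach pair, with
$H_{\chib}$ replaced by $H_{\chib}-z$. A fixed admissible $Y$ stays
admissible, so $F(z)=\chi_Y(z)^{-1}(H-z)Q_Y(z)$ with holomorphic invertible
factors. Hence the solutions of $F(z)x(z)=O(z^m)$, taken modulo $z^m$,
correspond bijectively to those of $(H-z)y(z)=O(z^m)$, that is, to
$\Ker H^m$. Thus $F(z)$ determines the Jordan structure of $H$ at $0$.
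\item The sign conditions on $T_K$ and $H_{\chib}$ in (iii) cannot simply be
omitted. For $\HH=K=\C$ one has $F=HT/H_{\chib}$.
\end{enumerate}

Both theorems rest on the following lemma. In it we use the involution
$$
   J:=\begin{pmatrix}\chi&\chib\\ \chib&-\chi\end{pmatrix}
$$
of $\HH\oplus K$, which leaves $D\oplus D_K$ invariant, and the bijections
\begin{equation}\label{eq:PQ}
   \bQ:=J\begin{pmatrix}1&0\\-H_{\chib}^{-1}W_-&1\end{pmatrix},\qquad
   \bP:=J\begin{pmatrix}1&W_+H_{\chib}^{-1}\\0&1\end{pmatrix}
\end{equation}
of $D\oplus D_K$ and $\HH\oplus K$, respectively.

\begin{lemma}\label{lm:basic}
For every weak Feshbach pair the following holds.
\begin{enumerate}
\item[(i)] $(H\oplus T_K)\bQ=\bP(F\oplus H_{\chib})$, and
\begin{align*}
 \bQ&=\begin{pmatrix}Q&\chib\\ \Qb&-\chi\end{pmatrix}, &
 \bQ^{-1}&=\begin{pmatrix}\chi&\chib\\
     H_{\chib}^{-1}\chib H&-H_{\chib}^{-1}\chi T\end{pmatrix},\\
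 \bP&=\begin{pmatrix}\chi&H\chib H_{\chib}^{-1}\\
     \chib&-T\chi H_{\chib}^{-1}\end{pmatrix}, &
 \bP^{-1}&=\begin{pmatrix}Q^\#&\Qb^\#\\ \chib&-\chi\end{pmatrix}.
\end{align*}
\item[(ii)] On $D$,
\begin{gather*}
   HQ=\chi F,\qquad T\Qb=\chib F,\qquad Q^\#H=F\chi,\\
   \chi Q+\chib\,\Qb=1,\qquad Q\chi+RH=1 .
\end{gather*}
\item[(iii)] If $T_K$ is bijective, then
$$
  M:=\begin{pmatrix}H&\chi\\ \chi&-S\end{pmatrix}:D\oplus\HH\to\HH\oplus D
  \quad\text{has the inverse}\quad
  \begin{pmatrix}R&Q\\ Q^\#&-F\end{pmatrix}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Matrix multiplication and \eqref{eq:F} give
\begin{align*}
  J(H\oplus T_K)J&=\begin{pmatrix}H_\chi&W_+\\W_-&H_{\chib}\end{pmatrix}\\
  &=\begin{pmatrix}1&W_+H_{\chib}^{-1}\\0&1\end{pmatrix}
   \begin{pmatrix}F&0\\0&H_{\chib}\end{pmatrix}
   \begin{pmatrix}1&0\\H_{\chib}^{-1}W_-&1\end{pmatrix}.
\end{align*}
Since $J^2=1$, this means that
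\begin{equation}\label{eq:fact}
   (H\oplus T_K)\bQ=\bP(F\oplus H_{\chib}),\qquad
   \bP^{-1}(H\oplus T_K)=(F\oplus H_{\chib})\bQ^{-1}.
\end{equation}
The matrices $\bQ$ and $\bP^{-1}$, the first column of $\bP$, and the first
row of $\bQ^{-1}$ are read off from \eqref{eq:PQ}. The second column of $\bP$
and the second row of $\bQ^{-1}$ then follow from \eqref{eq:fact}.

(ii) The first column of the first equation in \eqref{eq:fact} is
$HQ=\chi F$, $T\Qb=\chib F$. The first row of the second equation is
$Q^\#H=F\chi$ and
\begin{equation}\label{eq:extra}
   \Qb^\#T=F\chib\quad\text{on }D_K .
\end{equation}
The last two identities are the upper left entries of $\bQ^{-1}\bQ=1$ and
$\bQ\bQ^{-1}=1$.

(iii) Eight identities have to be checked, three of which are in (ii). The
first column of $\bP\bP^{-1}=1$ and the upper right entry of $\bQ\bQ^{-1}=1$
read
$$
  \chi Q^\#+HR=1,\qquad \chib Q^\#=T\chi H_{\chib}^{-1}\chib,\qquad
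  Q\chib=\chib H_{\chib}^{-1}\chi T\ \text{ on }D_K .
$$
The first of these is the fourth identity. The other two give $SQ^\#=\chi R$
and $QS=R\chi$. Next, $SF=\chib\,\Qb$ by (ii), so $\chi Q+SF=1$. Finally,
$FS=\Qb^\#\chib$ by \eqref{eq:extra}, so $Q^\#\chi+FS=1$ is the upper left
entry of $\bP^{-1}\bP=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
For $(\varphi,n)\in\HH\oplus K$ the first component $\chi\varphi+\chib n$ of
$J(\varphi,n)$ lies in $V$ if and only if $n\in N$. Hence $J$ interchanges
$\HH\oplus N$ with $V\oplus K$, and $D\oplus D_N$ with $D_V\oplus D_K$. Since
$TD_N\subset N$, the operator $J(H\oplus T_K)J$ maps $D_V\oplus D_K$ into
$V\oplus K$. Thus $H_\chi D_V\subset V$ and $W_+D_K\subset V$, and therefore
$FD_V\subset V$ and $\Ran Q^\#\subset V$. By \eqref{eq:PQ} it also follows
that
$$
   \bQ:D_V\oplus D_K\to D\oplus D_N,\qquad \bP:V\oplus K\to\HH\oplus N
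$$
are bijections, and by Lemma~\ref{lm:basic}(i),
$$
   (H\oplus T_N)\bQ=\bP(F_V\oplus H_{\chib}).
$$
Now $H_{\chib}$ is bijective, $\bQ(x,0)=(Qx,\Qb x)$, and
$\bP(f,0)=(\chi f,\chib f)$. Together with the first row of $\bQ^{-1}$ this
proves (ii), (iii), and the equivalence in (i). In the bijective case
Lemma~\ref{lm:basic}(ii) gives
\begin{align*}
   (QF_V^{-1}Q^\#+R)H&=Q\chi+RH=1&&\text{on }D,\\
   (\chi H^{-1}\chi+\chib T_N^{-1}\chib)F&=\chi Q+\chib\,\Qb=1&&\text{on }D_V,
\end{align*}
which proves the two formulas.
\end{proof}

For Theorem~\ref{thm:equiv} we need two more lemmas.

\begin{lemma}\label{lm:Y}
Let $T_K$ be bijective and $Y\in\LL(\HH,D)$. Then $Q_Y$ is bijective if and
only if $\chi_Y$ is bijective.
\end{lemma}

\begin{proof}
Let $M_Y:=M\left(\begin{smallmatrix}1&Y\\0&1\end{smallmatrix}\right)$. By
Lemma~\ref{lm:basic}(iii), $M_Y$ is bijective, and the upper right entries of
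$M_Y$ and $M_Y^{-1}$ are $\chi_Y$ and $Q_Y$. So $\chi_Y$ is bijective if and
only if $M_Y(0\oplus\HH)$ is an algebraic complement of $0\oplus D$ in
$\HH\oplus D$. Likewise, $Q_Y$ is bijective if and only if
$M_Y^{-1}(0\oplus D)$ is an algebraic complement of $0\oplus\HH$ in
$D\oplus\HH$. Applying $M_Y$ turns the second condition into the first.
\end{proof}

\begin{lemma}\label{lm:compact}
Let $T_K$ be bijective. If one of the operators $H,F\in\LL(D,\HH)$ is
compact, then both are, and $Q\in\LL(D)$ is a Fredholm operator of index
zero.
\end{lemma}

\begin{proof}
We use the identities of Lemma~\ref{lm:basic}(iii). Suppose that $F$ is
compact. From $Q^\#\chi=1-FS$ we see that $\Ker\chi$ is finite-dimensional,
and from $\chi Q=1-SF$ that $\chi D$ has finite codimension in $D$. So $\chi$
is Fredholm on $D$, and hence so is $Q$. Since $HQ=\chi F$ is compact, $H$ is
compact.

Suppose now that $H$ is compact. The inclusion $\iota:D\to\HH$ satisfies
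$\iota^*\iota=1-H^*H$, where the adjoints are those of operators from $D$ to
$\HH$. Thus $\iota^*\iota$ is Fredholm and injective, so $\iota$ is bounded
below. As $D$ is dense, $D=\HH$ and $D_K=K$, with equivalent norms. The
identities $Q\chi=1-RH$ and $\chi Q^\#=1-HR$ show that $\chi$ and $Q$ are
Fredholm with $\ind Q=-\ind\chi$. Since $F\chi=Q^\#H$ is compact, $F$ is
compact.

It remains to show that $\ind\chi=0$. From $f=\chi^2f+\chib^2f$ we see that
$\HH=\chi\HH+K$, and that $\chi f\in K$ implies $f\in K$. Hence
$\Ker\chi\subset K$, and the natural map $K/\chi K\to\HH/\chi\HH$ is
bijective. So $\chi$ is Fredholm on $K$, with the same index as on $\HH$. On
$K$ the operators $H_{\chib}$ and $\chi T_K\chi$ differ by the compact
operator $\chib H\chib$. Since $H_{\chib}$ and $T_K$ are bijective,
$$
   0=\ind H_{\chib}=\ind(\chi T_K\chi)=2\ind\chi ,
$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
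(i) Suppose that $Y$ is admissible. Then $Q$ is injective on $\Ker F$, where
it equals $Q_Y$. By \eqref{eq:inter}, $\chi_Y$ induces a bijection
$\HH/\Ran F\to\HH/\Ran H$, and this is also the map induced by $\chi$. Parts
(ii) and (iii) of Theorem~\ref{thm:iso}, with $V=\HH$, now force
$\Ker T_K=0$ and $\Ran T_K=K$.

Conversely, let $T_K$ be bijective. We regard $F$ as an element of
$\LL(D,\HH)$, so that $F^*F\in\LL(D)$. For $\delta>0$ let $\Pi$ be the
spectral projection of $F^*F$ for $[0,\delta^2]$, and let $L:=\Pi D$. Assume
that $\delta\|S\|_{\LL(\HH,D)}\leq1/2$ and put $c:=2\|\chi\|_{\LL(D)}$. From
$x=\chi Qx+SFx$ and $HQ=\chi F$ we obtain
\begin{equation}\label{eq:low}
   \|x\|_D\leq c\|Qx\|_D,\qquad
   \|HQx\|\leq c\,\delta\,\|\chi\|\,\|Qx\|_D\qquad(x\in L).
\end{equation}
So $Q$ maps $L$ bijectively onto a closed subspace $QL$ of $D$. We claim
that, for small $\delta$,
\begin{equation}\label{eq:codim}
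   \dim L^\perp=\dim(QL)^\perp ,
\end{equation}
with orthogonal complements taken in $D$.

By Lemma~\ref{lm:compact} there are two cases. If $H$ and $F$ are compact,
then $L$ has finite codimension and $\ind Q=0$. Hence $Q:L\to D$ is an
injective Fredholm operator of index $-\codim L$, which is \eqref{eq:codim}.
If neither is compact, we choose $\delta$ smaller than the essential norm of
$F$, and such that $c\,\delta\|\chi\|$ is smaller than the essential norm of
$H\in\LL(D,\HH)$. By the definition of $L$ and by \eqref{eq:low}, neither $L$
nor $QL$ then has finite codimension. Since $D$ is separable,
\eqref{eq:codim} follows.

Let $Z:L^\perp\to(QL)^\perp$ be unitary. Then $A:=Q\Pi+Z(1-\Pi)$ is an
automorphism of $D$. Let $g(t)=1/t$ for $t>\delta^2$ and $g(t)=0$ otherwise,
and set
$$
   Y:=(A-Q)\,g(F^*F)F^*\in\LL(\HH,D).
$$
Then $YF=(A-Q)(1-\Pi)=A-Q$. So $Q_Y=A$, and $Y$ is admissible by
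Lemma~\ref{lm:Y}.

\smallskip
(ii) We have $(\chi+\eps)Q_Y=\chi Q+\eps Q+SF=1+\eps Q$. This proves
\eqref{eq:explicit} and the bijectivity of $Q_Y$, and Lemma~\ref{lm:Y}
applies. Now consider a Feshbach pair with $\sigma(\chi)\subset\R$. The
operators $C\in\LL(\HH)$ with $CT\subset TC$ form a norm-closed unital
algebra containing $\chi$. Since the resolvent set of $\chi$ is connected,
this algebra contains $(\chi+\eps)^{-1}$ whenever $-\eps\notin\sigma(\chi)$.
So for non-real $\eps$, $\chi+\eps$ is bijective on both $\HH$ and $D$. By
(c), $Q$ extends to an element of $\LL(\HH)$. Hence \eqref{eq:explicit}
defines an automorphism of $\HH$ for small non-real $\eps$.

\smallskip
(iii) The operators $T_K$ and $H_{\chib}$ are symmetric bijections onto $K$.
Hence they are self-adjoint in $K$, with positive lower bounds. They have the
same domain, so by Heinz's inequality their square roots have a common domain
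$D_{1/2}$. Thus $w:=T_K^{-1/2}H_{\chib}^{1/2}$ is a bijection of $D_K$, and
\begin{equation}\label{eq:w}
   \ip{wk}{Twk}=\ip{k}{H_{\chib}k}\qquad(k\in D_K).
\end{equation}
Since $\chi K\subset D_K$ and $\chi\geq0$ commutes with $T_K$, the operator
$T_K^{1/2}\chi$ is bounded and non-negative on $K$, with range in $D_{1/2}$.
Therefore
$$
   C:=T_K^{1/2}\chi+H_{\chib}^{1/2}:\ D_{1/2}\to K
$$
is bijective, and $Ck\in D_{1/2}$ if and only if $k\in D_K$. It follows that
$\chi+w=T_K^{-1/2}C$ is a bijection of $D_K$, and that
$Y=\chib(\chi+w)^{-1}T_K^{-1}\chib$ belongs to $\LL(\HH,D)$.

Given $f\in\HH$, let $n=T_K^{-1}\chib f$ and $k=(\chi+w)^{-1}n$. Then
$Yf=\chib k$ and $wk=n-\chi k$. We insert this in \eqref{eq:w} and cancel
$\ip{\chi k}{T\chi k}$ on both sides. The result is the case $h=f$ of
\begin{equation}\label{eq:riccati}
   \ip{Yh}{HYf}+\ip{Yh}{\chi f}+\ip{\chi h}{Yf}=\ip{Sh}{f}
   \qquad(f,h\in\HH),
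\end{equation}
and the general case follows by polarization. For $x\in D$ we use
\eqref{eq:riccati} with $h=Fx$, together with $HQx=\chi h$, and find
$$
   \ip{Q_Yx}{\chi_Yf}=\ip{Qx+Yh}{\chi f+HYf}=\ip{\chi Qx+SFx}{f}=\ip{x}{f}.
$$
Thus $\chi_Y^*Q_Y=1$ on $D$. In particular $Q_Y$ is injective.

To see that $Q_Y$ is onto, let $\varphi\in D$. The operator
$H_{\chib}+\chi Tw=CH_{\chib}^{1/2}$ maps $D_K$ onto $K$, so there is a
$k\in D_K$ with $H_{\chib}k=\chib H\varphi-\chi Twk$. By
Lemma~\ref{lm:basic}(i), $\bQ^{-1}(\varphi,wk)=(x,k)$ for some $x\in D$. This
means that $\varphi=Qx+\chib k$ and $\Qb x=(\chi+w)k$. Since
$T_K^{-1}\chib F=\Qb$, we get $YFx=\chib k$, and hence $Q_Yx=\varphi$.

By Lemma~\ref{lm:Y}, $Y$ is admissible. Moreover $\chi_Y^*=Q_Y^{-1}$ on $D$,
so \eqref{eq:inter} becomes $H=\chi_YF\chi_Y^*$.
\end{proof}

The next lemma provides weak Feshbach pairs in a situation where no Feshbach
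pair exists.

\begin{lemma}\label{lm:schr}
Let $\theta\in C^2(\R^d;\R)$ have bounded first and second derivatives, and
let $\chi=\cos\theta$ and $\chib=\sin\theta$ act on $\HH=K=L^2(\R^d)$. Let
$v\in L^\infty(\R^d;\C)$ satisfy ${\rm Re}\,v\geq\gamma>0$ on the set where
$\chib\neq0$. Then
$$
   H=-\Delta+v,\qquad T=-\Delta+1,\qquad D=W^{2,2}(\R^d)
$$
form a weak Feshbach pair, and the first statement of
Theorem~\ref{thm:equiv}(ii) applies to all small non-real $\eps$. If $\chi$
is not constant, no closed operator $T'$ with domain $D$ satisfies
$\chi T'\subset T'\chi$.
\end{lemma}

\begin{proof}
Multiplication by $\chi$, $\chib$ or $(\chi+\eps)^{-1}$, $\eps\notin\R$,
preserves $D$, and $T$ is bijective. By the IMS localization formula,
$$
   H_{\chib}=-\Delta+|\nabla\theta|^2+\chib^2v+\chi^2 .
$$
The potential is bounded and its real part is at least $\min(\gamma,1)$. This
proves (B). If $T'$ were as stated, the operators $e^{it\chi}$, $t\in\R$,
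would be isometric in the graph norm of $T'$, which is equivalent to the norm
of $D$. This contradicts
$\|\nabla(e^{it\chi}\psi)\|\geq|t|\,\|\psi\nabla\chi\|-\|\nabla\psi\|$.
\end{proof}

\section{Optimality}

In this section we use only Feshbach pairs in the original sense (a)--(c).
For bounded operators Theorem~\ref{thm:equiv}(i) has the following converse.

\begin{theorem}\label{thm:converse}
For $H,H'\in\LL(\HH)$ the following are equivalent.
\begin{enumerate}
\item[(i)] $H'=A_1HA_2$ with invertible $A_1,A_2\in\LL(\HH)$.
\item[(ii)] There are bounded operators $H=H_0,H_1,\dots,H_m=H'$ and Feshbach
pairs $(H_j,T_j)$, for suitable $\chi_j,\chib_j$, such that
$H_{j+1}=F_{\chi_j}(H_j,T_j)$ for $0\leq j<m$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:equiv}(i), (ii) implies (i). For the converse, note that
if $\chi$ is invertible, then $HQ=\chi F$ and $\chi Q=1-SF$ imply
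\begin{equation}\label{eq:moebius}
   (1+\chi^{-1}H\chi^{-1}S)F=\chi^{-1}H\chi^{-1}.
\end{equation}
We first show that, for every invertible $A$, two Feshbach maps lead from $H$
to $AHA$.

Choose $c>\max(1,\|A^{-1}\|)$, let $\chi=(cA)^{-1}$, and define the
invertible operator $\chib=(1-\chi^2)^{1/2}$ by the binomial series. Let
$T=t$ be a large positive number, and put $S_1=\chib^2/t$ and
$\widetilde H=c^2AHA$. Then $H_{\chib}=t\chi^2+\chib H\chib$ and
$1+\widetilde HS_1$ are invertible. So $(H,T)$ is a Feshbach pair, and by
\eqref{eq:moebius} its Feshbach map $F_1$ satisfies
$$
   F_1=(1+\widetilde HS_1)^{-1}\widetilde H,\qquad
   1-F_1S_1=(1+\widetilde HS_1)^{-1}.
$$
In the second step we replace $H$ by $F_1$ and take
$$
   \chi=c,\qquad\chib=i\sqrt{c^2-1},\qquad T=(1-c^{-2})S_1^{-1}.
$$
The operator $\chib F_1\chib+\chi T\chi=(c^2-1)(1-F_1S_1)S_1^{-1}$ is
invertible, so $(F_1,T)$ is a Feshbach pair, with $S=-c^2S_1$. By
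\eqref{eq:moebius} its Feshbach map $F_2$ satisfies
$(1-F_1S_1)F_2=c^{-2}F_1$. Hence $F_2=c^{-2}\widetilde H=AHA$.

Using this with $A$, $B$ and $(BA)^{-1}$ in turn, we pass from $H$ to
$HABA^{-1}B^{-1}$. With scalar $A$ we reach every non-zero multiple of $H$.
Now every invertible operator on $\HH$ is a scalar multiple of a finite
product of commutators $ABA^{-1}B^{-1}$. In finite dimensions this holds
because $SL_n(\C)$ is the commutator subgroup of $GL_n(\C)$. In infinite
dimensions the group of invertible operators equals its commutator subgroup
\cite{BP}, see also \cite{Hal}. So we can pass from $H$ to $HA_2A_1^{-1}$,
and from there to $A_1(HA_2A_1^{-1})A_1=H'$.
\end{proof}

We do not claim a converse for unbounded operators. Our last result shows
that neither the graph norm nor the Hilbert space setting can be dispensed
with in Theorem~\ref{thm:equiv}(i). In particular, that statement is not a
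formal consequence of the identities in Lemma~\ref{lm:basic}.

\begin{proposition}\label{prop:examples}
\begin{enumerate}
\item[(i)] There is a Feshbach pair on a separable Hilbert space for which
$HA=BF$ does not hold with any automorphisms $A,B$ of $\HH$ such that $AD=D$.
\item[(ii)] There are bounded operators on a Banach space that satisfy
{\rm(a)--(c)} and for which $HA=BF$ does not hold with any automorphisms
$A,B$.
\end{enumerate}
\end{proposition}

\begin{proof}
Both examples come from one construction. Let $X$ be a Banach space, let
$E=\ell^2(\mathbb N_0;X)$, and let $s$ be the right shift on $E$, so that
$E=X^2\oplus s^2E$. Let $E'$ be a Banach space with an isomorphism
$u:E'\to X^2\oplus E'$, and let $\Lambda$ be a densely defined operator in
$E'$ with a bounded inverse. We regard $u$ as a map into $E\oplus E'$, and on
this space we set
\begin{gather*}
   \chi=\tfrac12s\oplus0,\qquad \chib=(1-\tfrac14s^2)^{1/2}\oplus1,\\
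   T=1\oplus\Lambda,\qquad H(e,e')=\chib^{-1}u\Lambda e'.
\end{gather*}
The operator $\chib$ is invertible, $H$ and $T$ are closed on
$D=E\oplus D(\Lambda)$, and (a) holds. Both $T$ and
$$
   H_{\chib}(e,e')=\tfrac14s^2e+u\Lambda e'
$$
are bijective with bounded inverse, which is (b). Condition (c) follows from
$W\chi=-\chi$. By Theorem~\ref{thm:iso}(ii), whose proof is algebraic,
$$
   \Ker H=E,\qquad \Ker F=sE .
$$
If $HA=BF$ with automorphisms $A,B$ and $AD=D$, then $A(sE)=E$.

(i) Take $X=\C$, $E'=\ell^2(\mathbb N)$ with standard basis
$e'_1,e'_2,\dots$, a unitary $u$, and $\Lambda e'_n=n!\,e'_n$. (The same
weights are used for a similar purpose in \cite{Tim}.) Let $p$ be the
orthogonal projection onto $E'$, and let $e_0$ span $E\ominus sE$. The span of
$e_0,e_1',\dots,e_n'$ has dimension $n+1$, so it contains a unit vector $x$
with $pAx\perp e_1',\dots,e_n'$. Since $x\perp sE$,
$$
   \|pAx\|=\dist(Ax,E)\geq\|A^{-1}\|^{-1}\dist(x,sE)=\|A^{-1}\|^{-1}.
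$$
As $F\in\LL(D,\HH)$, there are constants $c_1,c_2>0$ independent of $n$ with
$$
   c_1(n+1)!\leq\|HAx\|=\|BFx\|\leq c_2\,n!\,.
$$
This is false for large $n$.

(ii) Gowers and Maurey \cite{GM} constructed a Banach space $X$ that is
isomorphic to $X^3$ but not to $X^2$. Take $E'=X$, $\Lambda=1$, and an
isomorphism $u:X\to X^3$. Then $A$ would induce an isomorphism from
$(E\oplus E')/sE\cong X^2$ onto $(E\oplus E')/E\cong X$, which is impossible.
\end{proof}

\end{document}
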